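\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\Proof}{\par\smallskip\noindent\emph{Proof.} }
\newcommand{\QED}{\hfill$\square$\par\smallskip}
\newtheorem{theorem}{Theorem}
\newtheorem{add}{Addendum}

\title{Real surfaces in projective space with spin quotient of nonzero signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with the quotients of real algebraic surfaces in $P^3$ by complex conjugation. We show that such a quotient, for a surface with real points, need not be even homotopy equivalent to a connected sum of copies of $\pm\C P^2$ and $S^2\times S^2$. For every $k\ge1$ we construct a nonsingular real surface of degree $16k$ whose quotient is a simply connected spin manifold of signature $16k^3$.

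The surfaces are deformations of iterated double coverings, and the characteristic class of the quotient is calculated one covering at a time. As an application, the congruence modulo 32 for the Euler characteristic of a connected real surface of characteristic type is shown to be sharp in $\R P^3$.
\end{abstract}

\section{Introduction}

\subsection{Decomposable quotients and the examples of Finashin and Shustin}

Let $X$ be a nonsingular real projective surface. The quotient $\bar X=\C X/\conj$ is a closed oriented 4-manifold. It is called \emph{completely decomposable} if it is a connected sum, possibly empty, of copies of $\pm\C P^2$ and $S^2\times S^2$. This is the case for the plane (Kuiper \cite{K}, Massey \cite{Ms}), and for quadrics, cubics and quartics with real points (Letizia \cite{L}, Donaldson \cite{D}). Akbulut \cite{A} and Finashin \cite{F1} proved it for many double planes. Finashin \cite{F2} proved it for the complete intersections obtained by the method of small perturbation.

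The expectation that all simply connected quotients behave in this way was refuted by Finashin and Shustin \cite{FS}. From imaginary plane curves of degree $d$ with $d^2$ real points and prescribed imaginary singularities, they obtained surfaces whose quotients are spin of nonzero signature. Their construction does not give surfaces in $P^3$, and to our knowledge the following question has remained open.

\begin{quote}
Let $X\subset P^3$ be a nonsingular real surface with real points. Is $\bar X$ always homeomorphic to a completely decomposable manifold?
\end{quote}

By the theorems of Freedman and Donaldson, the answer for a given $X$ is positive unless $\bar X$ is spin of nonzero signature. So the question concerns the topology of the real part: if $\bar X$ is spin, must the Euler characteristic $\chi(\R X)$ equal the signature $\sigma(\C X)$?

Rokhlin's signature theorem gives this equality only modulo 32 (Mikhalkin \cite[4.1.2]{M}). For plane curves there is an exact statement. By the formula of complex orientations \cite{R}, a dividing curve of degree $2k$ without nests has $k^2$ ovals. Hence the double plane lying over the exterior of its ovals has $\chi=2-2k^2=\sigma$.

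\subsection{Contents of the paper}

We answer the question in the negative. In degree $d=16k$ the difference $\sigma(\C X)-\chi(\R X)$ in our examples is $d^3/128$.

The proof uses three known tools.
\begin{itemize}
\item The quotient of a real double covering is a double covering of the quotient of the base, branched along an Arnold surface. We calculate with this covering as in \cite[3.1 and 4.4.5]{M}; see also \cite{F1}.
\item Imaginary curves that meet their conjugates only at real points serve to produce spin quotients. This idea is due to Finashin and Shustin \cite{FS}.
\item A double covering of a surface of degree $k$, branched along its section by a surface of degree $2k$, deforms to a surface of degree $2k$. This classical fact was applied to real surfaces by Bihan \cite{B}.
\end{itemize}
The new point is to use imaginary curves on an ellipsoid which are not homologous to their conjugates. All the branch curves are then nonsingular, so the coverings deform into $P^3$. Each covering raises the signature of the quotient and changes the parity of its intersection form. After three of them the quotient is spin of positive signature.

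The main theorem is stated in Section 2 and proved in Section 3. Section 4 gives applications, including examples of every codimension.

\section{Notation and the main theorem}

We write $\C X$ and $\R X$ for the complex and real point sets of $X$, and $p:\C X\to\bar X$ for the projection. A real morphism $\psi$ induces a map $\bar\psi$ of quotients. Homology and cohomology classes of closed 4-manifolds are identified by Poincar\'e duality. If $D$ is a complex curve in $\C X$, then $D^*$ is the conjugate curve with its complex orientation. Thus $\conj_*[D]=-[D^*]$, and
\begin{equation}\label{tr}
p^*p_*[D]=[D]-[D^*].
\end{equation}

We use the following standard facts. Nonsingular complete intersection surfaces are simply connected. If $\C X$ is simply connected and $\R X\ne\emptyset$, then $\bar X$ is simply connected. Moreover,
\begin{equation}\label{sig}
\sigma(\bar X)=\frac{\sigma(\C X)-\chi(\R X)}2,\qquad b_2^+(\bar X)=p_g(X).
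\end{equation}
Let $f:M'\to M$ be a smooth double branched covering of closed oriented 4-manifolds, with ramification surface $R\subset M'$, orientable or not. Then
\begin{equation}\label{w2}
w_2(M')=f^*w_2(M)+[R]\pmod 2
\end{equation}
(see \cite[3.1]{M}).

\begin{theorem}
For every $k\ge1$ there is a nonsingular real surface $X\subset P^3$ of degree $16k$, with $\R X\neq\emptyset$, such that $\bar X$ is spin and
$$\sigma(\bar X)=16k^3.$$
In particular, $\bar X$ is simply connected and is not homotopy equivalent to a completely decomposable manifold.
\end{theorem}

\begin{add}
For $k=1$ the surface can be chosen so that $\R X$ is connected, orientable, of genus $689$, and $\Z_2$-homologous to zero in $\C X$.
\end{add}

\subsection{Remark}

The last assertion of Theorem 1 follows from the first, because a completely decomposable spin manifold has signature zero. We do not treat degrees not divisible by 16, and we do not claim that 16 is the least possible degree.

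\section{Proofs of Theorem 1 and Addendum 1}

\subsection{The quotient of a double covering}

Let $Y$ be a nonsingular real projective surface and $\mathcal L$ a real line bundle on it. Real sections of $\mathcal L^2$ have a well-defined sign on $\R Y$. Let $g_0$ and $h$ be such sections, and assume the following.
\begin{itemize}
\item[a)] $g_0\ge0$ on $\R Y$, and the divisor of $g_0$ is $D+D^*$ with $D$ nonsingular.
\item[b)] $D$ and $D^*$ meet transversally in a nonempty set consisting only of real points, and $h>0$ at these points.
\item[c)] $[D]-[D^*]=2p^*c$ for some $c\in H^2(\bar Y;\Z)$.
\end{itemize}
Let $Z$ be the real surface $u^2=g_0-\delta h$ in the total space of $\mathcal L$, and let $f:\bar Z\to\bar Y$ be the induced map.

\subsubsection{Lemma}\label{double}
\emph{For small $\delta>0$ the surface $Z$ is nonsingular and has real points. If $\C Y$ and $\C Z$ are simply connected, then}
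$$w_2(\bar Z)=f^*\bigl(w_2(\bar Y)+c\bigr)\pmod 2,\qquad \sigma(\bar Z)=2\sigma(\bar Y)-2c^2.$$

\Proof Put $\nu=D\cdot D^*$. Near each of the $\nu$ points of $D\cap D^*$ there are real analytic coordinates in which $g_0/h=x^2+y^2$. There the branch curve $A=\{g_0=\delta h\}$ is the annulus $x^2+y^2=\delta$. Outside small balls around these points, $A$ is obtained from $D\cup D^*$ by a small isotopy. Hence $A$ and $Z$ are nonsingular.

The set $\{g_0\le\delta h\}\subset\R Y$ consists of $\nu$ small discs. Their boundaries cut $A$ into two conjugate halves. The half close to $D$, together with the discs, is a closed oriented surface $\Sigma$. It agrees with $D$ up to isotopy outside the balls, so $[\Sigma]=[D]$. The projection $p$ is injective on $\Sigma$, so $W=p(\Sigma)$ is a closed oriented surface in $\bar Y$. By (\ref{tr}) and c), $p^*[W]=2p^*c$. The map $p^*$ is injective because $H^2(\bar Y;\Z)$ has no torsion. Therefore $[W]=2c$.

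The involution $\tau:u\mapsto-u$ commutes with $\conj$ and descends to a smooth involution of $\bar Z$ with orbit space $\bar Y$. Its fixed set $R$ is the image of $\mathrm{Fix}(\tau)\cup\mathrm{Fix}(\tau\circ\conj)$. The first of these sets lies over $A$ and the second over the discs. So $f$ is a double covering branched along $W$. Since $w_2$ is a homotopy invariant, we may apply (\ref{w2}) with the smooth structure that $\bar Y$ has as this orbit space. We have $2[R]=f^*[W]=2f^*c$, and $H^2(\bar Z;\Z)$ has no torsion. Thus $[R]=f^*c$, which proves the first formula.

For the second, note that $\chi(\R Z)=2\chi(\R Y)-2\nu$ and
$$\sigma(\C Z)=2\sigma(\C Y)-\tfrac12(D+D^*)^2=2\sigma(\C Y)-D^2-\nu .$$
By (\ref{sig}), $\sigma(\bar Z)=2\sigma(\bar Y)+(\nu-D^2)/2$. Squaring c) gives $2D^2-2\nu=8c^2$, and the formula follows. \QED

\subsection{Imaginary curves on the ellipsoid}

Let $Q\subset P^3$ be the ellipsoid $w^2=y_0^2+y_1^2+y_2^2$. Identify $\C Q$ with $\C P^1\times\C P^1$ by
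$$(y_0+iy_1,\ y_0-iy_1,\ w+y_2,\ w-y_2)=(z_0\zeta_1,\ z_1\zeta_0,\ z_0\zeta_0,\ z_1\zeta_1).$$
In affine coordinates $\conj(z,\zeta)=(\bar\zeta,\bar z)$, and $\R Q$ is the sphere $\zeta=\bar z$. M\"obius transformations of this sphere extend to real automorphisms of $Q$.

In the coordinates $(z,\bar\zeta)$ the conjugation interchanges the factors, so $\bar Q=-\C P^2$. Let $\lambda_1,\lambda_2$ be the classes of the lines $z=\mathrm{const}$ and $\zeta=\mathrm{const}$, and put $e=p_*\lambda_1$. Then
\begin{equation}\label{e}
p^*e=\lambda_1-\lambda_2,\qquad e^2=-1,\qquad w_2(\bar Q)=e\pmod2 .
\end{equation}

For a complex form $G$ of bidegree $(m,n)$ put $G^*(z,\zeta)=\overline{G(\bar\zeta,\bar z)}$. This is a form of bidegree $(n,m)$. The product $GG^*$ is the restriction to $Q$ of a real form of degree $m+n$, and equals $|G(z,\bar z)|^2$ on $\R Q$.

We call $G$ \emph{full} if $G(z,\bar z)$ has $m^2+n^2$ nondegenerate zeros on the sphere. This is an open condition. At a real zero the Jacobian of $(G,G^*)$ is $|G_z|^2-|G_\zeta|^2$. So the zero is nondegenerate exactly when the curves $G=0$ and $G^*=0$ meet transversally there.

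For a full form these curves have no other common points. Indeed, a nontrivial greatest common divisor of $G$ and $G^*$ would have bidegree $(s,s)$ with $s>0$, and would leave at most $(m-s)^2+(n-s)^2$ isolated intersections. So the curves have no common component, and their intersection number is $m^2+n^2$.

\subsubsection{Lemma}\label{full}
\emph{For every $N\ge2$ there is a full form of bidegree $(N+1,N-1)$.}

\Proof For $N=2$ take
$$G=z^2-\zeta\,(z^3-\tfrac13).$$
This is the equation of a symmetric gravitational lens with three masses, cf.\ \cite{MPW}. The equation $r^3-r=\frac13$ has three distinct nonzero real roots. The function $G(z,\bar z)$ vanishes at $0$ and at the nine points $\omega r$, where $\omega^3=1$ and $r$ is one of these roots. The curves $G=0$ and $G^*=0$ are irreducible and distinct, with intersection number 10. Hence all ten zeros are nondegenerate.

It remains to pass from a full form $G$ of bidegree $(m,n)$ to one of bidegree $(m+1,n+1)$. Put $s=m+n$. After a M\"obius transformation, $G$ has no zero on the circle $\R\cup\{\infty\}$. The restrictions of $G$ and $G^*$ to the curve $z=\zeta$ are conjugate binary forms $\gamma$ and $\bar\gamma$ of degree $s$. They have no common zero, since all common zeros of $G$ and $G^*$ are real and lie off this circle. So $\mathrm{Re}\,\gamma$ and $\mathrm{Im}\,\gamma$ are coprime, and the ideal they generate contains all forms of degree at least $2s-1$.

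We can therefore choose a complex binary form $\rho$ of degree $s+2$ such that $\mathrm{Im}(\rho\bar\gamma)$ has $2s+2$ simple real roots, all finite. Extend $\rho$ to a form $H$ of bidegree $(m+1,n+1)$ and put
$$G_\varepsilon=\frac{z-\zeta}{2i}\,G+\varepsilon H .$$
For small real $\varepsilon\ne0$ the $m^2+n^2$ zeros of $G$ persist as nondegenerate zeros of $G_\varepsilon$. Near the real axis the equation $G_\varepsilon(z,\bar z)=0$ is equivalent to
$$\mathrm{Im}\,z+\varepsilon\,\mathrm{Re}(H/G)=0,\qquad \mathrm{Im}(H/G)=0 .$$
At $\varepsilon=0$ this system has $2s+2$ nondegenerate solutions, and these also persist. The total is $m^2+n^2+2s+2=(m+1)^2+(n+1)^2$. \QED

\subsection{Deformation of a tower of coverings}

Let $S=\{f_1=\dots=f_r=q=0\}\subset P^{r+3}$ be a nonsingular real complete intersection of multidegree $(m_1,\dots,m_r,k)$, where $r\ge0$. Denote the homogeneous coordinates by $x$, and introduce variables $u_i$ of weight $2^ik$. Let $g_0(x)$ and $g_i(x,u_0)$, $i\ge1$, be real weighted homogeneous polynomials, with $g_i$ of weight $2^{i+1}k$. Define $Y_j$ by
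$$f_1=\dots=f_r=q=0,\qquad u_i^2=g_i\quad(0\le i\le j).$$
Assume that the branch curve of each of these successive double coverings is nonsingular.

\subsubsection{Lemma}\label{tower}
\emph{There is a nonsingular real complete intersection $X$ of multidegree $(m_1,\dots,m_r,2^{j+1}k)$ and an orientation preserving diffeomorphism $\C Y_j\to\C X$ commuting with $\conj$. In particular, $\C Y_j$ is simply connected.}

\Proof In the weighted projective space with coordinates $x,u_0,\dots,u_j$ consider the proper family
$$f_1=\dots=f_r=0,\quad q=tu_0,\quad u_i^2-g_i=tu_{i+1}\ \ (i<j),\quad u_j^2=g_j .$$
For every $t$ these equations together with $x=0$ force all $u_i$ to vanish. So the family lies in the smooth open set $x\ne0$. At $t=0$ the equations define $Y_j$ and have independent differentials. By the equivariant form of Ehresmann's theorem, the fibres over small real $t$ are nonsingular and equivariantly diffeomorphic to $\C Y_j$.

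For $t\neq0$ the equations express $u_0,\dots,u_j$ successively as real forms in $x$. The last equation then becomes a form of degree $2^{j+1}k$. \QED

\subsection{Multiplication of the degree by 16}

We call a fibre of a finite real morphism of degree $n$ between nonsingular surfaces \emph{totally real} if it consists of $n$ distinct real points. The morphism is unramified at these points, and the fibres over nearby real points are also totally real. Similarly, a \emph{totally real section} of $S$ is a real linear subspace of codimension 2 meeting $\C S$ in exactly $\deg S$ points, all real.

\subsubsection{Proposition}\label{mult}
\emph{Let $S$ be a nonsingular real complete intersection surface of multidegree $(m_1,\dots,m_r,k)$. Suppose that $S$ has a totally real section and that $\bar S$ is spin. Then there is a nonsingular real complete intersection $X$ of multidegree $(m_1,\dots,m_r,16k)$, with real points, such that $\bar X$ is spin and}
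$$\sigma(\bar X)=16\bigl(\sigma(\bar S)+k^2\deg S\bigr).$$

\Proof Put $n=k^2\deg S$.

\emph{A map to the ellipsoid.} Let $l_1=l_2=0$ be a totally real section, and let $l_0$ be a real linear form vanishing at none of its points on $S$. For distinct small real numbers $a_1,\dots,a_k$ put
$$y_0=l_0^k,\qquad y_1=\prod_i(l_1-a_il_0),\qquad y_2=\prod_i(l_2-a_il_0).$$
These forms define a finite morphism $S\to P^2$ of degree $n$, whose fibre over $(1:0:0)$ is totally real. By Bertini's theorem the preimage of a generic conic is nonsingular. After a real linear change of the $y_i$, we may assume this for the conic $y_0^2+y_1^2+y_2^2=0$.

Let $Y_0\to S$ be the double covering $u_0^2=y_0^2+y_1^2+y_2^2$. Setting $w=u_0$ gives a finite real morphism $\psi_0:Y_0\to Q$ of degree $n$ with a totally real fibre. We have $\chi(\R Y_0)=2\chi(\R S)$ and $\sigma(\C Y_0)=2\sigma(\C S)-2n$. Hence
$$\sigma(\bar Y_0)=2\sigma(\bar S)-n.$$

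The form $y_0^2+y_1^2+y_2^2$ is positive at real points. So the double coverings $\bar Y_0\to\bar S$ and $\bar Q\to\C P^2/\conj=S^4$ are ramified exactly along $R_0=\{u_0=0\}/\conj$ and $R_Q=\{w=0\}/\conj$. Both bases are spin, so (\ref{w2}) gives $w_2(\bar Y_0)=[R_0]$ and $w_2(\bar Q)=[R_Q]$. The surfaces $R_0$ and $R_Q$ avoid the real parts, $\bar\psi_0$ is transversal to $R_Q$, and $R_0=\bar\psi_0^{-1}(R_Q)$. By (\ref{e}),
$$w_2(\bar Y_0)=\bar\psi_0^*e\pmod 2.$$

\emph{Three more coverings.} For $j=1,2,3$ we construct a double covering $Y_j\to Y_{j-1}$ such that the composite map $\psi_j:Y_j\to Q$, of degree $2^jn$, has a totally real fibre, and
\begin{equation}\label{ind}
w_2(\bar Y_j)=(j+1)\,\bar\psi_j^*e\pmod2,\qquad
\sigma(\bar Y_j)=2^j\bigl(2\sigma(\bar S)+(j-1)n\bigr).
\end{equation}
We have just proved (\ref{ind}) for $j=0$.

Suppose that $Y_{j-1}$ is constructed. Let $U\subset\R Q$ be the nonempty open set over which the fibres of $\psi_{j-1}$ are totally real. Put $N=2^j$, and take a full form $G$ of bidegree $(N+1,N-1)$ from Lemma \ref{full}. Move all its real zeros into $U$ by a M\"obius transformation. Fullness and this position of the zeros are open conditions, and the forms of this bidegree have no base points. By Bertini's theorem we may therefore also assume that the divisor $D$ of $\psi_{j-1}^*G$ is nonsingular.

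The points of $D\cap D^*$ lie over the real zeros of $G$. So they are real, and the intersections are transversal. By (\ref{e}),
$$[D]-[D^*]=2\psi_{j-1}^*(\lambda_1-\lambda_2)=2p^*c,\qquad c=\bar\psi_{j-1}^*e,\qquad c^2=-2^{j-1}n .$$
For small $\delta>0$ define $Y_j$ by
$$u_j^2=\psi_{j-1}^*\bigl(GG^*-\delta w^{2N}\bigr).$$
The right side is a real polynomial in $x,u_0$ of weight $2Nk=2^{j+1}k$. Lemma \ref{double} shows that $Y_j$ is nonsingular, and Lemma \ref{tower} that $\C Y_{j-1}$ and $\C Y_j$ are simply connected. The formulas of Lemma \ref{double} now give (\ref{ind}). The fibre of $\psi_j$ is totally real over any point of $U$ where $GG^*>\delta w^{2N}$.

For $j=3$, (\ref{ind}) says that $\bar Y_3$ is spin of signature $16(\sigma(\bar S)+n)$. Lemma \ref{tower} gives $X$. \QED

\subsection{The initial surfaces}

For $k=1$ Proposition \ref{mult} applies to a plane. For other $k$ we use Viro's patchworking, with a triangulation by layers of the kind used by Itenberg \cite{I}.

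We need two results. Let a function $\nu$ on the lattice points of the simplex $k\Delta^3$ define a convex triangulation into unimodular simplices, and let $s(v)=\pm1$ be any signs. Then for small $t>0$ the polynomial
$$F=\sum_v s(v)\,t^{\nu(v)}x^v,\qquad x=(x_1,x_2,x_3),$$
defines a nonsingular real surface $S\subset P^3$ of degree $k$ (Viro \cite{V}), and $\chi(\R S)=\sigma(\C S)$ (Itenberg \cite{I}).

\subsubsection{Lemma}\label{init}
\emph{For every $k\ge1$ there is a nonsingular real surface $S\subset P^3$ of degree $k$ with a totally real section, such that $\bar S$ is spin and $\sigma(\bar S)=0$.}

\Proof \emph{The triangulation.} For $v=(a,b,j)$ and constants $K\gg K'\gg1$ put
$$\nu(v)=Kj^2+(-1)^jK'(2a+b)+a^2+ab+b^2,\qquad s(v)=(-1)^{ab}.$$
Since $K$ is large, every cell lies between two consecutive layers $j=\mathrm{const}$. Each layer is triangulated by the lines on which $a$, $b$ or $a+b$ is an integer.

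The cells between two layers are dual to the superposition of the tropical curves of these layers. Their bounded parts are displaced from each other by the long vector $\pm2K'(2,1)$, which is parallel to none of their rays. So the three-dimensional cells are of two kinds:
\begin{itemize}
\item the join of two nonparallel primitive edges on the sides of the two layers;
\item the cone over a triangle of layer $j$ with apex at a corner of layer $j\pm1$. The apex is $(0,0,j\pm1)$ for odd $j$, and $(k-j\mp1,0,j\pm1)$ for even $j$.
\end{itemize}
All these cells are unimodular simplices.

Let $S$ be the resulting surface. The function $\nu(a,0,0)$ is strictly convex, so for small $t$ the line $x_2=x_3=0$ meets $S$ in $k$ distinct real points. By (\ref{sig}), $\sigma(\bar S)=0$ and $b_2(\bar S)=2p_g$. Here $p_g=\binom{k-1}{3}$ is the number of interior lattice points of $k\Delta^3$. We construct two classes in $H_2(\bar S;\Z_2)$ for each interior point $v=(a,b,j)$.

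\emph{Real components.} Put $\mathrm{Log}\,x=(\log|x_i|/\log t^{-1})_i$. Let $C_v\subset\R^3$ be the set of $\xi$ for which $\nu-\langle\xi,\cdot\rangle$ attains its minimum at $v$. It is a compact polytope. Fix a small closed neighbourhood $N_v$ of $C_v$, independent of $t$.

The neighbours of $v$ in the triangulation are six points of its layer and two apexes. Take $x_1$ of sign $(-1)^{b+1}$ and $x_2$ of sign $(-1)^{a+1}$. The ratio of the terms of $F$ at $v+(\alpha,\beta,0)$ and at $v$ then has sign $(-1)^{\alpha\beta+\alpha+\beta}$. This is negative for all six neighbours in the layer. The two apexes are congruent modulo 2, and both have $s=1$. So we can choose the sign of $x_3$ to make their terms opposite in sign to the term at $v$ as well. This determines an orthant $O_v$.

Over $\partial N_v$ the sum of the terms at the neighbours of $v$ dominates the rest of $F$ in this orthant, so $F$ does not vanish there. Hence
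$$\Sigma_v=\R S\cap O_v\cap\mathrm{Log}^{-1}(N_v)$$
is a closed surface in $\R^3$, and so is orientable. Its self-intersection number in $\bar S$ is twice that in $\C S$, and so is even.

\emph{Invariant tori.} Put $v'=v-(1,0,0)$. Choose a point $\xi^v$ inside the facet of $C_v$ dual to the edge $[v,v']$. We take the neighbourhoods so small that $\xi^v\in N_{v''}$ only for $v''=v$ or $v''=v'$. Near $\xi^v$ the terms at $v$ and $v'$ dominate all others.

Let $|x_2|=t^{-\xi_2^v}$ and $|x_3|=t^{-\xi_3^v}$. By Rouch\'e's theorem, for small $t$ the polynomial $F$ has exactly one root $x_1$ with $\frac12\le t^{\xi_1^v}|x_1|\le2$, and this root is simple. These roots form a torus in $\C S$ invariant under $\conj$. Let $T_v\subset\bar S$ be its quotient, a sphere. The spheres $T_v$ are pairwise disjoint. Moving $\xi^v$ inside the facet displaces $T_v$ from itself, so $T_v\cdot T_v=0$.

The torus has four real points, one for each choice of signs of $x_2,x_3$. At each of them the two dominant terms have opposite signs, so exactly one lies in $O_v$. In the local coordinates $\log(\pm x_2),\log(\pm x_3)$ at this point, $\bar S$ is $\R^2\times(i\R^2/\pm1)$, and $\Sigma_v$ and $T_v$ are the two factors. Thus $\Sigma_v\cdot T_v=1$ modulo 2. Also $\Sigma_{v''}\cap T_v=\emptyset$ unless $v''=v$ or $v''=v'$.

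\emph{Conclusion.} Order the interior points by their first coordinate. The matrix $(\Sigma_{v''}\cdot T_v)$ is then triangular with unit diagonal, and all products of the $T_v$ vanish. So the $2p_g$ classes $\Sigma_v,T_v$ have a nondegenerate intersection matrix modulo 2. Since $\bar S$ is simply connected, they form a basis of $H_2(\bar S;\Z_2)$. Each has square zero, so $w_2(\bar S)=0$ by Wu's formula. \QED

\subsection{End of the proofs}

Apply Proposition \ref{mult}, with $r=0$, to the surface of Lemma \ref{init}. We get a surface of degree $16k$ with spin quotient of signature $16k^3$. This proves Theorem 1.

For $k=1$ we have $Y_0=Q$. The three full forms have bidegrees $(3,1)$, $(5,3)$, $(9,7)$, and have $10$, $34$, $130$ real zeros. At step $j$ we remove $2^{j-1}$ discs from $\R Y_{j-1}$ for each zero and double the result along its boundary. So each $\R Y_j$ is connected and orientable, and
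$$\chi(\R X)=8\,(2-10-34-130)=-1376 .$$
The genus is therefore $689$. Both $\bar X$ and $\C X$ are spin, the latter because the degree is even. Formula (\ref{w2}) for $p$ gives $[\R X]=0$ modulo 2. This proves Addendum 1.

\section{Applications}

\subsection{The congruence modulo 32}

Suppose that $H_1(\C X;\Z_2)=0$, and that $\R X$ is connected and dual to $w_2(\C X)$. Mikhalkin \cite[4.1.2]{M} proved that then $\chi(\R X)\equiv\sigma(\C X)\pmod{32}$.

\subsubsection{Corollary}
\emph{The modulus $32$ in this congruence cannot be increased, even for surfaces in $\R P^3$.}

\Proof The surface of Addendum 1 satisfies the hypotheses. It has $\chi(\R X)=-1376$ and $\sigma(\C X)=16(4-16^2)/3=-1344$. \QED

\subsection{The topological type of the quotients}

\subsubsection{Corollary}
\emph{Let $X$ be as in Theorem 1. Then $\bar X$ is homeomorphic to the connected sum of $k^3$ copies of the $K3$ surface with reversed orientation and $\binom{16k-1}{3}-19k^3$ copies of $S^2\times S^2$. No connected sum of $\bar X$ with copies of $S^2\times S^2$ is completely decomposable or has a metric of positive scalar curvature.}

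\Proof By (\ref{sig}) the intersection form of $\bar X$ is even and indefinite, with $b_2^+=\binom{16k-1}{3}$ and signature $16k^3$. The first assertion follows from Freedman's classification \cite{Fr}. The connected sums in the second assertion are spin of nonzero signature. So they are not completely decomposable, and Lichnerowicz's theorem \cite{Li} excludes positive scalar curvature. \QED

\subsection{Complete intersections}

\subsubsection{Theorem}
\emph{For every $r\ge0$ there is a nonsingular real complete intersection of $r$ quadrics and a hypersurface of degree $16$ in $P^{r+3}$ whose quotient is simply connected and spin, of signature $2^{r+4}$.}

\Proof We construct intersections $S_r\subset P^{r+2}$ of $r$ quadrics, each with a totally real section and with spin quotient of signature zero. Start with $S_0=P^2$.

Let $l_1=l_2=0$ be a totally real section of $S_r$. After a small perturbation, the curve $D=\{l_1+il_2=0\}$ on $S_r$ is nonsingular. Apply Lemma \ref{double} with $\mathcal L=\mathcal O(1)$, $g_0=l_1^2+l_2^2$, $h=\sum x_i^2$ and $c=0$. The resulting surface $S_{r+1}$ is an intersection of $r+1$ quadrics, and its quotient is spin of signature zero. Before choosing $\delta$, fix a nearby totally real section of $S_r$ at whose points $g_0>0$. For small $\delta$ its equations define a totally real section of $S_{r+1}$.

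Now place $S_r$ in a hyperplane of $P^{r+3}$ and apply Proposition \ref{mult} with $k=1$ and $\deg S_r=2^r$. \QED

\end{document}
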